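\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\G{{\mathcal G}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\MM{{\mathcal M}}
\newcommand\e{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Singular limit of NLS dynamics on periodic graphs]{Singular limit of nonlinear Schr\"odinger dynamics on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
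We study the time--dependent nonlinear Schr\"odinger equation on an arbitrary $\Z^d$--periodic metric graph, $d\geq2$, whose period $\e$ tends to zero. For all finite energy data and all powers up to and including the Sobolev critical one, solutions converge in $H^1$ to the solution of an equation in $\R^d$ for as long as the latter exists. Our main result determines when the approximation lasts forever. For every power other than $p=2+\frac2d$, once the linear flows are factored out, the convergence is uniform in $t\in[0,\infty)$ for all approximating data if and only if the limit solution scatters. Without this correction, scattering solutions are approximated up to times $o(\e^{-2})$, which is optimal on cubic grids. We also show that a resolution into a ground state and radiation persists on the graph for all times, and we construct radiation terms and asymptotically free solutions on cubic grids of fixed edgelength. These results hold although global Strichartz estimates and small data scattering are false on grids.
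\end{abstract}

\maketitle

\section{Introduction}

A metric graph which is periodic in $d$ independent directions looks like $\R^d$ from far away, although it is made of one--dimensional pieces. One may therefore hope that a nonlinear equation on such a graph reproduces the corresponding equation in $\R^d$ when the edges shrink. This programme was proposed by Dovetta \cite{D}, with the twofold aim of imitating $d$--dimensional dynamics by locally one--dimensional models and of describing fine networks by effective equations. In \cite{D} it was carried out for the ground states of the nonlinear Schr\"odinger (NLS) equation on cubic grids with subcritical powers, and triangular and hexagonal grids were discussed as well. The present paper deals with the dynamics itself.

In $\R^d$, the equation
\begin{equation}\label{eq:intro}
i\partial_tu=-\Delta u+\sigma|u|^{p-2}u,\qquad\sigma=\pm1,
\end{equation}
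is locally well--posed in $H^1$ for every finite $p\in(2,2^*]$, where $2^*=\frac{2d}{d-2}$ for $d\geq3$ and $2^*=\infty$ for $d=2$ (see \cite{C}). A solution \emph{scatters} if it approaches a linear solution in $H^1$ as $t\to+\infty$. In the defocusing case $\sigma=1$, all solutions scatter when $2+\frac4d\leq p\leq2^*$ \cite{GV,N99,CKSTT,RV,V,Do12,Do16}, and those with finite variance do so when $2+\frac2d<p<2+\frac4d$ \cite{TY,BGTV}. In the focusing case with $p=2+\frac4d$, scattering holds below the mass of the ground state \cite{Do15}.

On periodic graphs, most of what is known is stationary. We refer to \cite{ADST,SV,BCDT} for the existence of ground states, and to \cite{D,BBDT,HJ} for their singular limits. For evolution problems, envelope approximations of regular solutions were justified on a necklace graph in \cite{GPS} and, for Klein--Gordon equations, on doubly periodic graphs in \cite{GSU}. See \cite{Sp} for periodic potentials and \cite{KLS,HY} for the continuum limit of discrete NLS equations. None of these approximation results is uniform in time. A global in time homogenization theorem is proved in \cite{Nt}. There the oscillations are in the nonlinearity, so that the Euclidean Strichartz estimates are available.

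On a metric grid the usual route to global results is closed. The Laplacian has compactly supported eigenfunctions, so there is no dispersive estimate and no global Strichartz estimate. For every power and every edgelength there are also standing waves with arbitrarily small $H^1$ norm (Remark \ref{rem:loop}). An error, however small, need not disperse, and it has an infinite time to act on the rest of the solution.

Two questions thus arise. Does the NLS flow on a fine periodic graph converge to the Euclidean one in the whole energy space? For which solutions does the approximation remain valid for all times?

\section{Setting and main results}

Let $d\geq2$ and let $\G$ be a connected metric graph on which $\Z^d$ acts freely by length--preserving automorphisms $x\mapsto x+n$. We assume that $\Gamma=\G/\Z^d$ is a compact graph, and denote its length by $\ell$. Fix a continuous map $X:\G\to\R^d$, affine on the edges, with $X(x+n)=X(x)+n$. The model is the cubic grid, which has vertices $\Z^d$ and unit edges between nearest neighbours, with $X$ the inclusion.

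For $\e\in(0,1]$, let $\G_\e$ be obtained by multiplying all lengths by $\e$, and set $X_\e(x)=\e X(x/\e)$. \emph{All norms on $\G_\e$ refer to the measure $\e^{d-1}\ell^{-1}dx$}, which gives volume $\e^d$ to a periodicity cell. Let $H_\e$ be the Kirchhoff Laplacian, i.e. the operator associated with the form $\|u'\|_2^2$ on $H^1(\G_\e)$.

The limit operator is $H_0=-\operatorname{div}(A\nabla)$, where the symmetric matrix $A$ is defined by
\[
A\theta\cdot\theta=\min_{h\in H^1(\Gamma)}\frac1\ell\int_\Gamma|\theta\cdot X'+h'|^2\,dx,\qquad\theta\in\R^d.
\]
It is positive definite, because $\G$ is connected and $\theta\cdot X+h$ is not constant when $\theta\ne0$. For the cubic grid $A=\frac1d\mathrm{Id}$. We put $\G_0=\R^d$, where $\|u'\|_2^2$ stands for $\int A\nabla u\cdot\nabla\bar u$. In all cases $\|u\|_{H^1}^2=\|u\|_2^2+\|u'\|_2^2$.

For $\e\in[0,1]$ we consider
\begin{equation}\label{eq:nls}
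i\partial_tu=H_\e u+\sigma F(u)\quad\text{on }\G_\e,\qquad F(u)=|u|^{p-2}u .
\end{equation}
Unless otherwise stated, $\sigma=\pm1$ and $p\in(2,2^*]$ is finite. Every datum in $H^1$ generates a unique maximal solution, continuous in $H^1$, which preserves the mass $\|u\|_2^2$ and the energy
\[
E_\e(u)=\frac12\|u'\|_2^2+\frac\sigma p\|u\|_p^p .
\]
For $\e=0$ see \cite[Chapter 4]{C}. For $\e>0$ and any $p>2$, since $H^1(\G_\e)\subset L^\infty$, it is enough to apply \cite[Theorem 3.3.1]{C} to Lipschitz truncations of $F$. This also shows that solutions on graphs continue as long as they are bounded in $H^1$. In particular, by the one--dimensional Gagliardo--Nirenberg inequality, they are all global and bounded in $H^1$ if $\sigma=1$ or $p<6$.

To compare $\G_\e$ with $\R^d$ we use Bloch waves, as is customary in homogenization (see \cite{BLP} and \cite[Chapter 4]{BK}). Consider the form $\int_\Gamma|b'+i(\theta\cdot X')b|^2dx$ on $H^1(\Gamma)$. At $\theta=0$ its lowest eigenvalue is $0$, and it is simple. By analytic perturbation theory there is $\rho\in(0,\pi)$ such that, for $|\theta|\leq\rho$, the lowest eigenvalue $\lambda(\theta)$ and an associated eigenfunction $b(\theta,\cdot)\in H^1(\Gamma)$ are smooth in $\theta$, with $\ell^{-1}\int_\Gamma|b|^2dx=1$ and $b(0,\cdot)=1$. Complex conjugation shows that $\lambda$ is even, and the second order perturbation formula gives
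\begin{equation}\label{eq:band}
\lambda(\theta)=A\theta\cdot\theta+\lambda_4(\theta)+O(|\theta|^6),
\end{equation}
with $\lambda_4$ a homogeneous quartic polynomial. We take $\rho$ so small that $\lambda(\theta)$ is comparable with $|\theta|^2$. Define $J_\e:L^2(\R^d)\to L^2(\G_\e)$ by
\[
J_\e f(x)=(2\pi)^{-\frac d2}\int_{|\xi|<\rho/\e}\widehat f(\xi)\,e^{i\xi\cdot X_\e(x)}\,b(\e\xi,x/\e)\,d\xi ,
\]
and let $J_0$ be the identity. We say that $f_\e\in H^1(\G_\e)$ \emph{approximates} $f\in H^1(\R^d)$ if $\|f_\e-J_\e f\|_{H^1}\to0$ as $\e\to0$. On cubic grids, Schwartz functions are approximated by their restrictions, and approximation implies the strong $H^1(\R^d)$ convergence of the piecewise--affine extensions used in \cite{D} (Remark \ref{rem:affine}).

Our first result answers the first question of the Introduction.

\begin{theorem}\label{thm:local}
Let $u\in C([0,T^*);H^1(\R^d))$ solve \eqref{eq:nls} with $\e=0$, and let $u_\e$ be solutions on $\G_\e$ such that $u_\e(0)$ approximates $u(0)$. Then, for every $T<T^*$, $u_\e$ is defined on $[0,T]$ for small $\e$ and
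\[
\lim_{\e\to0}\sup_{0\leq t\leq T}\|u_\e(t)-J_\e u(t)\|_{H^1}=0.
\]
\end{theorem}

One cannot simply take $T=\infty$ here, because the term $\lambda_4$ in \eqref{eq:band} eventually separates even the linear flows. As usual in scattering theory, we therefore compare solutions after undoing their linear evolutions. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:global}
Let $p\neq2+\frac2d$ and let $u\in C([0,\infty);H^1(\R^d))$ solve \eqref{eq:nls} with $\e=0$. The following are equivalent:
\begin{itemize}
\item[(a)] $u$ scatters, i.e. $e^{itH_0}u(t)$ has a limit $u_+$ in $H^1(\R^d)$ as $t\to+\infty$;
\item[(b)] whenever $u_\e(0)$ approximates $u(0)$, the solution $u_\e$ is defined on $[0,\infty)$ for small $\e$ and
\begin{equation}\label{eq:uniform}
\lim_{\e\to0}\ \sup_{t\geq0}\big\|e^{itH_\e}u_\e(t)-J_\e e^{itH_0}u(t)\big\|_{H^1}=0 .
\end{equation}
\end{itemize}
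If $p<2+\frac2d$, these conditions hold only for $u\equiv0$.
\end{theorem}

No smallness, decay, symmetry or additional regularity is assumed. By the results recalled in the Introduction, \eqref{eq:uniform} holds on every periodic graph for \emph{all} $H^1$ data in the defocusing range $2+\frac4d\leq p\leq2^*$. It also holds for the focusing cubic equation on doubly periodic graphs, for all data below the mass of the ground state of the limit equation.

For the direct comparison of $u_\e$ with $u$ we obtain the following.

\begin{corollary}\label{cor:time}
Let $p>2+\frac2d$, let $u$ scatter to $u_+$ and let $u_\e(0)$ approximate $u(0)$. Then, as $\e\to0$,
\begin{itemize}
\item[(i)] $\sup_{t\geq0}\|u_\e(t)-J_\e u(t)\|_q\to0$ for every $q\in(2,2^*)$;
\item[(ii)] $\sup_{0\leq t\leq T_\e}\|u_\e(t)-J_\e u(t)\|_{H^1}\to0$ whenever $\e^2T_\e\to0$;
\item[(iii)] $\|u_\e(\tau\e^{-2})-J_\e u(\tau\e^{-2})\|_{H^1}\to\|(e^{-i\tau\lambda_4(D)}-1)u_+\|_{H^1}$ for every $\tau>0$, where $D=-i\nabla$. On cubic grids this limit is positive unless $u_+=0$.
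\end{itemize}
\end{corollary}

By Theorem \ref{thm:global}, \eqref{eq:uniform} fails for some approximating data as soon as $u$ contains a soliton. For a ground state, the description for all times is recovered if its phase and position are left free. When $\sigma=-1$ and $p<2+\frac4d$, let $\EE(\mu)$ be the minimum of $E_0$ at mass $\mu>0$ and let $\MM_\mu=\{e^{i\vartheta}\phi_\mu(\cdot-y):\vartheta\in\R,\ y\in\R^d\}$ be the set of minimizers, with $\phi_\mu$ positive and even.

\begin{theorem}\label{thm:soliton}
Let $\sigma=-1$ and $2+\frac2d<p<2+\frac4d$. Let $u$ be a solution in $\R^d$ such that, for some $\mu>0$ and $u_+\in H^1(\R^d)$,
\begin{equation}\label{eq:resolution}
\lim_{t\to+\infty}\dist_{H^1}\big(u(t)-e^{-itH_0}u_+,\MM_\mu\big)=0 .
\end{equation}
If $u_\e(0)$ approximates $u(0)$, then
\[
\dist_{H^1}\big(u_\e(t)-e^{-itH_\e}J_\e u_+,\,J_\e\MM_\mu\big)\to0
\]
as $\e\to0$ and $t\to+\infty$ independently of each other.
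\end{theorem}

The radiation may be large: solutions satisfying \eqref{eq:resolution} exist for every $\mu$ and every even $u_+$ (Remark \ref{rem:exist}).

The method also gives results with no small parameter. On the cubic grid of edgelength $1$, write $H=H_1$, $E=E_1$. Let $L^2_c$ be the orthogonal complement of the eigenspaces $\ker(H-n^2\pi^2)$, $n\geq1$, and let $P_c$ be the projection onto it.

\begin{theorem}\label{thm:fixed}
Consider \eqref{eq:nls} on the cubic grid of edgelength $1$, with any $p\in(2+\frac2d,\infty)$.
\begin{itemize}
\item[(i)] If $u$ is a solution bounded in $H^1$ on $[0,\infty)$, then $e^{itH}P_cu(t)$ has a weak limit $u_+$ in $H^1$ as $t\to+\infty$, and $w(t)=u(t)-e^{-itH}u_+$ satisfies
\[
\|w(t)\|_2^2\to\|u(0)\|_2^2-\|u_+\|_2^2,\qquad E(w(t))\to E(u(0))-\tfrac12\|u_+'\|_2^2 .
\]
\item[(ii)] For every $u_+\in H^1\cap L^2_c$ there is a solution, defined for large $t$, such that $\|u(t)-e^{-itH}u_+\|_{H^1}\to0$ as $t\to+\infty$.
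\end{itemize}
\end{theorem}

Part (i) covers all solutions when $\sigma=1$ or $p<6$. The exponent $2+\frac2d$ is the short range threshold of $\R^d$, whereas on the line the threshold is $4$ (see \cite{Ba,TY}).

\begin{remark}\label{rem:loop}
The remainder $w$ need not vanish, even for small data. For any $p>2$, $\sigma=\pm1$ and $\e>0$, the Dirichlet problem for $-\varphi''+\sigma|\varphi|^{p-2}\varphi=\nu\varphi$ on $(0,\e)$ has arbitrarily small nonzero solutions, bifurcating from $\nu=\pi^2/\e^2$. Wrap the odd $2\e$--periodic extension of $\varphi$ around one square of the cubic grid and extend it by zero. The Kirchhoff conditions hold, so $e^{-i\nu t}\varphi$ is a compactly supported solution of \eqref{eq:nls}. Thus the solutions $u_\e$ in Theorem \ref{thm:global} need not scatter.
\end{remark}

Theorem \ref{thm:local} follows from a compactness argument of classical type. The other results rest on an almost conservation law (Proposition \ref{prop:key} and Lemma \ref{lem:trap}). If a free wave packet is subtracted from \emph{any} bounded solution, then the mass and the energy of the difference vary by $O(T^{-\gamma})$ on the whole half--line $[T,\infty)$, uniformly in $\e$. Only the packet has to disperse. The difference is then controlled variationally, as in the stability theory of Cazenave and Lions \cite{CL}.

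Testing a solution against a decaying free wave is a known device in $\R^d$. Radiation terms of bounded solutions were constructed for $d\geq3$ by Tao \cite{T04,T07} and Soffer and Wu \cite{SW}, and Nakanishi \cite{N01} obtained asymptotically free solutions by combining compactness with the conservation laws. We borrow these ideas. They do not suffice when $d=2$ and $p>3$, which includes the cubic equation on planar grids, because the decay $t^{-1}$ is not integrable. In that case we use a geometric fact. The points where a bounded solution concentrates move at a controlled speed, so their velocities $y/t$ stay close to a few curves, and thin neighbourhoods of curves have small area. Removing these velocities from the packet costs little in $L^2$, and what is left avoids the concentration points.

We do not settle the borderline power $p=2+\frac2d$ in Theorem \ref{thm:global}, nor the analogue of Theorem \ref{thm:soliton} for moving or multiple solitons. No uniqueness is claimed in Theorem \ref{thm:fixed}(ii).

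\smallskip
Section \ref{sec:prel} compares functions on $\G_\e$ and on $\R^d$, and Section \ref{sec:local} proves Theorem \ref{thm:local}. The almost conservation law is established in Section \ref{sec:apriori}. It is applied to the singular limit in Section \ref{sec:global} and to the fixed grid in Section \ref{sec:fixed}.

\medskip
\noindent{\em Notation.} Constants implied by $\lesssim$ never depend on $\e$ or on time. The $L^2$ product $\la\cdot,\cdot\ra$ is linear in the first entry, $\osc_Ig=\sup_{s,t\in I}|g(t)-g(s)|$, and $\DD=\{f:\widehat f\in C_c^\infty(\R^d)\}$. We set $\omega_\e(\xi)=\e^{-2}\lambda(\e\xi)$ for $|\xi|<\rho/\e$, and $\omega_0(\xi)=A\xi\cdot\xi$.

\section{Sobolev inequalities and comparison estimates}\label{sec:prel}

It is convenient to realize all functions on one measure space. Fix a bounded Borel fundamental domain $\mathcal C\subset\G$. Since $(\mathcal C,dx/\ell)$ is a nonatomic standard probability space, there is a measure preserving bijection, up to null sets, between $\mathcal C$ and $[0,1)^d$. Extending it periodically and rescaling, \emph{we identify $\G_\e$ with $\R^d$ as a measure space}. This preserves $L^q$ norms and commutes with $F$. Derivatives of functions in $H^1(\G_\e)$ are always taken along the graph.

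With this identification $|X_\e(y)-y|\lesssim\e$ and
\[
J_\e f(y)=(2\pi)^{-\frac d2}\int_{|\xi|<\rho/\e}\widehat f(\xi)e^{i\xi\cdot y}\beta(\e\xi,y/\e)\,d\xi,\qquad\beta(\theta,y)=e^{i\theta\cdot(X(y)-y)}b(\theta,y).
\]
The function $\beta$ is $\Z^d$--periodic in $y$ and has quadratic mean $1$. Each of its $\theta$--derivatives is bounded, and $|\beta(\theta,y)-1|\lesssim|\theta|$.

If $a\in L^2$ is supported in a ball of radius less than $\pi/\e$ and $B(\xi,y)$ is bounded and $\e\Z^d$--periodic in $y$, then
\begin{equation}\label{eq:parseval}
\int_{\R^d}\Big|\int a(\xi)e^{i\xi\cdot y}B(\xi,y)\,d\xi\Big|^2dy=(2\pi)^d\int|a(\xi)|^2\int_{[0,1)^d}|B(\xi,\e z)|^2\,dz\,d\xi .
\end{equation}
To see this, write $y=\e(z+n)$ and apply Parseval's identity to the sum over $n\in\Z^d$.

\begin{lemma}\label{lem:sob}
Let $\e\in[0,1]$, let $q\in[2,2^*]$ be finite and let $u\in H^1(\G_\e)$. Then
\begin{equation}\label{eq:sob}
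\|u\|_q^2\leq\sum_Q\|u\|_{L^q(Q)}^2\lesssim\|u\|_{H^1}^2,
\end{equation}
where $Q$ runs over the cubes $n+[0,1)^d$, $n\in\Z^d$. If $\e>0$, there is $I_\e u\in H^1(\R^d)$ with $\|I_\e u\|_{H^1}\lesssim\|u\|_{H^1}$ and $\|u-I_\e u\|_2\lesssim\e\|u\|_{H^1}$.
\end{lemma}

\begin{proof}
For $\e=0$, \eqref{eq:sob} follows from the Sobolev inequality on each $Q$. Let $\e>0$. Fix $o\in\mathcal C$ and a compact connected subgraph $\mathcal K$ containing $\mathcal C$ and $o+\{0,1\}^d$. Let $I_\e u$ be multilinear on each cube $C_n=\e(n+[0,1]^d)$, with value $u(\e(o+n))$ at $\e n$.

Set $\delta_n=\|u'\|_{L^2(\e(\mathcal K+n))}$, so that $\sum_n\delta_n^2\lesssim\|u'\|_2^2$. By the Cauchy--Schwarz inequality and our normalization of the measure, the oscillation of $u$ on $\e(\mathcal K+n)$ is $\lesssim\e^{1-d/2}\delta_n$. Hence $|u-I_\e u|+\e|\nabla I_\e u|\lesssim\e^{1-d/2}\delta_n$ on $C_n$, and
\[
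\|\nabla I_\e u\|_{L^2(C_n)}\lesssim\delta_n,\qquad\|u-I_\e u\|_{L^q(C_n)}\lesssim\e^{1-\frac d2+\frac dq}\delta_n\leq\delta_n .
\]
Taking $q=2$ gives the estimates on $I_\e u$. Each $C_n$ meets a bounded number of cubes $Q$, so $\sum_Q\|u-I_\e u\|^2_{L^q(Q)}\lesssim\sum_n\delta_n^2$. Together with the case $\e=0$ applied to $I_\e u$, this yields \eqref{eq:sob}.
\end{proof}

By \eqref{eq:sob}, mass and energy are Lipschitz on bounded subsets of $H^1(\G_\e)$, uniformly in $\e$. Moreover, setting $S_\e(w)=E_\e(w)+\frac12\|w\|_2^2$, there is $\delta_0>0$ independent of $\e$ such that
\begin{equation}\label{eq:coercive}
\tfrac14\|w\|_{H^1}^2\leq S_\e(w)\leq\|w\|_{H^1}^2\qquad\text{if }\|w\|_{H^1}\leq\delta_0 .
\end{equation}

\begin{lemma}\label{lem:J}
Let $\Pi_\e$ be the Fourier projection onto $\{|\xi|<\rho/\e\}$, and let $f\in H^1(\R^d)$, $u\in H^1(\G_\e)$.
\begin{itemize}
\item[(i)] $J_\e^*J_\e=\Pi_\e$ and $H_\e J_\e=J_\e\omega_\e(D)$. The operator $J_\e$ and its $L^2$--adjoint $J_\e^*$ are uniformly bounded between the $H^1$ spaces, and $\|J_\e f\|_{H^1}\to\|f\|_{H^1}$.
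\item[(ii)] $\|J_\e f-f\|_2\lesssim\e\|f\|_{H^1}$ and $\|J_\e^*u-u\|_2\lesssim\e\|u\|_{H^1}$. Moreover, $J_\e f\to f$ in $L^p$.
\item[(iii)] If $\e^2T_\e\to0$, then $\|e^{-itH_\e}J_\e f-J_\e e^{-itH_0}f\|_{H^1}\to0$, uniformly for $|t|\leq T_\e$ and for $f$ in a precompact subset of $H^1(\R^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first identity follows from \eqref{eq:parseval}. The second holds because $e^{i\theta\cdot X}b(\theta,\cdot)$ solves $-\psi''=\lambda(\theta)\psi$ with Kirchhoff conditions. Hence
\begin{equation}\label{eq:normJ}
\|J_\e f\|_{H^1}^2=\int_{|\xi|<\rho/\e}(1+\omega_\e(\xi))|\widehat f(\xi)|^2\,d\xi ,
\end{equation}
where $\omega_\e$ is comparable with $|\xi|^2$ and tends pointwise to $\omega_0$. Since $J_\e J_\e^*$ is an orthogonal projection commuting with $H_\e$, we also get $\|J_\e^*u\|_{H^1}\lesssim\|J_\e J_\e^*u\|_{H^1}\leq\|u\|_{H^1}$.

(ii) Formula \eqref{eq:parseval} with $\beta-1$ in place of $\beta$ gives $\|J_\e f-\Pi_\e f\|_2\lesssim\e\|f\|_{H^1}$, and $f-\Pi_\e f$ obeys the same bound. For the second estimate, let $g=I_\e u$ and write
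\[
J_\e^*u-u=J_\e^*(u-J_\e g)+(\Pi_\e g-g)+(g-u).
\]
If $f\in\DD$, then $J_\e f$ is bounded in $L^\infty$, so it converges to $f$ in $L^p$. The general case follows by density and \eqref{eq:sob}.

(iii) By \eqref{eq:band}, $|e^{-it\omega_\e}-e^{-it\omega_0}|\lesssim\min\{1,|t|\e^2|\xi|^4\}$. For a single $f$ we conclude by \eqref{eq:normJ} and dominated convergence. Uniformity on precompact sets follows because the operators are uniformly bounded.
\end{proof}

For a sequence $u_\e$ bounded in $H^1(\G_\e)$, with $\e\to0$, we write $u_\e\rightharpoonup u$ if $J_\e^*u_\e$ converges weakly to $u$ in $H^1(\R^d)$. Every bounded sequence has a subsequence which converges in this sense, and $J_\e f\rightharpoonup f$.

\begin{lemma}\label{lem:weak}
If $u_\e\rightharpoonup u$, then $u_\e\to u$ in $L^2_{\rm loc}$, $F(u_\e)\to F(u)$ weakly in $L^{p'}$, and
\begin{align}
\|u_\e\|_{H^1}^2&=\|u\|_{H^1}^2+\|u_\e-J_\e u\|_{H^1}^2+o(1),\label{eq:split1}\\
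S_\e(u_\e)&=S_0(u)+S_\e(u_\e-J_\e u)+o(1).\label{eq:split2}
\end{align}
\end{lemma}

\begin{proof}
Local convergence follows from Rellich's theorem and Lemma \ref{lem:J}(ii). Arguing along subsequences, we may assume that $u_\e\to u$ a.e. Since $u_\e$ is bounded in $L^p$, the weak convergence of $F(u_\e)$ follows. For $f\in\DD$,
\[
\la u_\e,J_\e f\ra_{H^1}=\la J_\e^*u_\e,(1+\omega_\e(D))f\ra\to\la u,f\ra_{H^1}.
\]
By density this holds for $f=u$, which gives \eqref{eq:split1}. The Brezis--Lieb lemma \cite{BL} and the convergence $J_\e u\to u$ in $L^p$ then give \eqref{eq:split2}.
\end{proof}

\begin{remark}\label{rem:affine}
By \eqref{eq:split1}, $f_\e$ approximates $f$ if and only if $f_\e\to f$ in $L^2$ and $\|f_\e'\|_2\to\|f'\|_2$. On cubic grids this holds for the restrictions of a Schwartz function, by convergence of Riemann sums. The piecewise--affine extension $\mathcal A$ satisfies $\|\nabla\mathcal Af_\e\|_2^2\leq d\|f_\e'\|_2^2$ by \cite[Lemma 4.4]{D}, and $\|\mathcal Af_\e-f_\e\|_2\lesssim\e\|f'_\e\|_2$ as in Lemma \ref{lem:sob}. Since $d\|f'\|_2^2=\|\nabla f\|_2^2$, approximation implies that $\mathcal Af_\e\to f$ strongly in $H^1(\R^d)$.
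\end{remark}

\section{Convergence on bounded time intervals: proof of Theorem \ref{thm:local}}\label{sec:local}

Assume that the statement fails for some $T<T^*$. Solutions on graphs continue while they are bounded. Hence there are $\delta\in(0,\delta_0)$, which we may take as small as we wish, a sequence $\e\to0$ and times $t_\e\in[0,T]$ such that
\[
\|u_\e(t)-J_\e u(t)\|_{H^1}\leq\delta\quad\text{on }[0,t_\e],\qquad\text{with equality at }t=t_\e .
\]
We may assume that $t_\e\to t_*$.

\smallskip
{\em Step 1: passage to the limit.} For $f\in\DD$,
\begin{equation}\label{eq:weakform}
i\frac d{dt}\la u_\e,J_\e f\ra=\la J_\e^*u_\e,\omega_\e(D)f\ra+\sigma\la F(u_\e),J_\e f\ra ,
\end{equation}
and the right--hand side is uniformly bounded on $[0,t_\e]$. By the Ascoli--Arzel\`a theorem and a diagonal argument, along a subsequence $u_\e(\min\{t,t_\e\})\rightharpoonup w(t)$ for every $t\in[0,T]$. Here $w$ is weakly continuous in $H^1(\R^d)$, and the products with $J_\e f$ converge uniformly in $t$. In particular $u_\e(t_\e)\rightharpoonup w(t_*)$.

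Lemmas \ref{lem:J} and \ref{lem:weak} allow us to pass to the limit in the integrated form of \eqref{eq:weakform}. Thus $w\in L^\infty(0,t_*;H^1)$ solves \eqref{eq:nls} in $\R^d$ with $w(0)=u(0)$. By \eqref{eq:split1}, applied to $u_\e(t)-J_\e u(t)$, we also have $\|w(t)-u(t)\|_{H^1}\leq\delta$ on $[0,t_*]$.

\smallskip
{\em Step 2: $w=u$ on $[0,t_*]$.} For $p<2^*$, solutions are unique in $L^\infty_tH^1$ (see \cite[Section 4.2]{C}). Let $p=2^*$ and $z=w-u$. Since $u([0,T])$ is compact in $L^{2^*}$, there are a constant $L$ and a function $W$ such that
\[
|F(w)-F(u)|\lesssim(|u|^{p-2}+|z|^{p-2})|z|\leq(W+L)|z|,\qquad\sup_t\|W(t)\|_{d/2}\lesssim\delta^{p-2}.
\]
Let $Y$ be the norm of $z$ in $L^\infty_tL^2\cap L^2_tL^{2^*}$ over $[0,\tau]$, which is finite. The endpoint Strichartz estimate in $\R^d$ \cite{KT} gives
\[
Y\lesssim\|Wz\|_{L^2_tL^{2d/(d+2)}}+L\|z\|_{L^1_tL^2}\lesssim(\delta^{p-2}+L\tau)Y .
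\]
Hence $Y=0$ if $\delta$ and $\tau$ are small. Iterating, $z=0$ on $[0,t_*]$.

\smallskip
{\em Step 3: conclusion.} We now know that $u_\e(t_\e)\rightharpoonup u(t_*)$. By the conservation laws,
\[
S_\e(u_\e(t_\e))=S_\e(u_\e(0))\to S_0(u(0))=S_0(u(t_*)).
\]
So $r_\e=u_\e(t_\e)-J_\e u(t_*)$ satisfies $S_\e(r_\e)\to0$, by \eqref{eq:split2}. On the other hand $\|r_\e\|_{H^1}\to\delta\in(0,\delta_0)$, which contradicts \eqref{eq:coercive}. \qed

\section{A priori estimates for large times}\label{sec:apriori}

Let $\e\in[0,1]$. A \emph{regular band} on $\G_\e$ consists of a closed ball $K\subset\R^d$ of radius less than $\pi/\e$, a real function $\omega$ on $K$, and a function $B(\xi,y)$ which is $\e\Z^d$--periodic in $y$ (with $B\equiv1$ if $\e=0$). We require that $e^{i\xi\cdot y}B(\xi,y)$ be a generalized eigenfunction of $H_\e$ with eigenvalue $\omega(\xi)$ and that, on $K$,
\begin{equation}\label{eq:regular}
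|\partial^\alpha\omega|+|\partial_\xi^\alpha B|\leq C_\alpha\quad\text{for every }\alpha,\qquad|\nabla\omega(\xi)-\nabla\omega(\xi')|\geq c_0|\xi-\xi'|,\quad c_0>0 .
\end{equation}
In particular
\begin{equation}\label{eq:sublevel}
\big|\{\xi\in K:|\nabla\omega(\xi)-z|\leq r\}\big|\lesssim r^d\qquad\forall z\in\R^d,\ r>0 .
\end{equation}
For a smooth amplitude $a$ supported in the interior of $K$, set
\[
V_a(t,y)=\int a(\xi)\,e^{i(\xi\cdot y-t\omega(\xi))}B(\xi,y)\,d\xi .
\]
Then $i\partial_tV_a=H_\e V_a=V_{\omega a}$, and $\|V_a(t)\|_2\lesssim\|a\|_2$ by \eqref{eq:parseval}.

A \emph{packet} is a finite sum of such functions. Its \emph{bounds} are the number of terms, the radii of the balls, the constants in \eqref{eq:regular} and the $C^k$ norms of the amplitudes. The main example is
\begin{equation}\label{eq:packet}
v_\e(t)=e^{-itH_\e}J_\e g,\qquad g\in\DD .
\end{equation}
Since $D^2\omega_\e\to2A$ locally uniformly, this is a packet with bounds independent of $\e\in[0,\e_0]$, for some $\e_0=\e_0(g)>0$.

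We first record a standard stationary phase estimate.

\begin{lemma}\label{lem:phase}
Let $t\geq1$ and $|\partial^\alpha a|\leq C'_\alpha t^{|\alpha|/2}$ for every $\alpha$. Then, for every $N$,
\[
|V_a(t,y)|\lesssim\int_{\supp a}\Big(1+\sqrt t\,\Big|\frac yt-\nabla\omega(\xi)\Big|\Big)^{-N}d\xi ,
\]
with a constant depending only on $d$, $N$, $C_\alpha$ and $C'_\alpha$. In particular $\|V_a(t)\|_\infty\lesssim t^{-d/2}$.
\end{lemma}

\begin{proof}
Substitute $\xi=\zeta/\sqrt t$. The new amplitude has bounded derivatives of every order. The phase $\Psi(\zeta)=y\cdot\zeta/\sqrt t-t\omega(\zeta/\sqrt t)$ has bounded derivatives of every order $\geq2$, and $\nabla\Psi=\sqrt t\,(y/t-\nabla\omega)$. The operator $(1+|\nabla\Psi|^2)^{-1}(1-i\nabla\Psi\cdot\nabla)$ fixes $e^{i\Psi}$, and its coefficients and their derivatives are $O((1+|\nabla\Psi|)^{-1})$. Integrating by parts $N$ times gives the first claim. The second follows by taking $N=d+1$ and using \eqref{eq:sublevel} with $r=2^j/\sqrt t$, $j\geq0$.
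\end{proof}

By interpolation, every packet satisfies
\begin{equation}\label{eq:decay}
\|v(t)\|_q\lesssim t^{-d(\frac12-\frac1q)},\qquad t\geq1,\quad2\leq q\leq\infty .
\end{equation}
The next proposition is the core of the paper.

\begin{proposition}\label{prop:key}
Let $p>2+\frac2d$, $\e\in[0,1]$ and $T\geq1$, and let $v$ be a packet on $\G_\e$. Let $u$ solve \eqref{eq:nls} on an interval $I\subset[T,\infty)$, with $\|u(t)\|_{H^1}\leq M$ on $I$. Then
\[
\osc_I\la u(t),v(t)\ra\leq CT^{-\gamma},
\]
where $\gamma>0$ depends only on $d$ and $p$, and $C$ only on $\G$, $p$, $M$ and the bounds of $v$.
\end{proposition}

\begin{proof}
We may assume that $v=V_a$ and, summing over dyadic intervals, that $I\subset[T,2T]$ is compact. We may also assume that $T$ is large, since $\la u,v\ra$ is bounded. For every amplitude $\tilde a$,
\begin{equation}\label{eq:pairing}
\frac d{dt}\la u,V_{\tilde a}\ra=-i\sigma\la F(u),V_{\tilde a}\ra .
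\end{equation}
If $p\leq3$, then \eqref{eq:decay} gives
\[
|\la F(u),v\ra|\leq\|u\|_2^{p-1}\|v\|_{2/(3-p)}\lesssim t^{-d(p-2)/2},
\]
and $d(p-2)/2>1$. If $p>3$ and $d\geq3$, then $|\la F(u),v\ra|\leq\|u\|_{p-1}^{p-1}\|v\|_\infty\lesssim t^{-d/2}$. In both cases the claim follows by integration.

We are left with $d=2$ and $p>3$. Set
\[
\eta=T^{-1/16},\qquad r=T^{-1/4},\qquad R=rT,\qquad\Lambda=1+\max_K|\nabla\omega| .
\]
Call a unit square $Q$ as in Lemma \ref{lem:sob} \emph{heavy at time $t$} if $\|u(t)\|_{L^2(Q)}^2\geq\eta$, and let $\Omega_t$ be the union of such squares. Define
\[
Z=\big\{y/t:\ t\in I,\ y\in\Omega_t,\ |y/t|\leq\Lambda\big\}.
\]

\smallskip
{\em Step 1: $Z$ is covered by $O(\eta^{-2}r^{-1})$ discs of radius $O(r)$.} Let $\chi:\R^2\to\R$ be bounded and Lipschitz, and let $X_0$ be the identity. Test the equation with $\chi(X_\e)u\in H^1(\G_\e)$ and take imaginary parts. The nonlinear term drops out and we obtain
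\begin{equation}\label{eq:flux}
\Big|\frac d{dt}\int\chi(X_\e)|u|^2\Big|\lesssim\operatorname{Lip}(\chi)\,\|u\|_2\|u'\|_2\leq\operatorname{Lip}(\chi)M^2 .
\end{equation}
Split $I$ into $O(\eta^{-1}r^{-1})$ intervals of length at most $c\eta R$, where $c\in(0,1)$ is a small constant. Let $I'$ be one of them and let $s$ be its left endpoint.

Given $t\in I'$ and $y\in\Omega_t$, take $0\leq\chi\leq1$ equal to $1$ within distance $R/4$ of $y$ and to $0$ beyond distance $R/2$, with $\operatorname{Lip}(\chi)\leq4/R$. Since $X_\e$ is at bounded distance from the identity and $R$ is large, $\chi(X_\e)$ equals $1$ on the heavy square containing $y$ and vanishes beyond distance $R$ from $y$. If $c$ is small in terms of $M$ and $\G$, \eqref{eq:flux} yields
\[
\int_{|y'-y|<R}|u(s,y')|^2\,dy'\geq\frac\eta2 .
\]
Therefore a subset of $\bigcup_{t\in I'}\Omega_t$ whose points have mutual distance at least $2R$ has at most $2M^2/\eta$ elements. Let $\{y_j\}$ be a maximal such subset. If $t\in I'$, $y\in\Omega_t$ and $|y/t|\leq\Lambda$, then $|y-y_j|<2R$ for some $j$, and
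\[
\Big|\frac yt-\frac{y_j}s\Big|\leq\Big|\frac yt\Big|\frac{t-s}s+\frac{|y-y_j|}s\leq(\Lambda+2)r .
\]
Each interval $I'$ thus contributes $O(\eta^{-1})$ discs, which proves the claim.

\smallskip
{\em Step 2: splitting of the packet.} By mollifying the characteristic function of the $2r$--neighbourhood of $Z$, we find $\varphi:\R^2\to[0,1]$ which equals $1$ within distance $r$ of $Z$, vanishes beyond distance $3r$, and satisfies $|\partial^\alpha\varphi|\lesssim r^{-|\alpha|}$. Put
\[
a_1=a\,\varphi(\nabla\omega),\qquad a_2=a-a_1 .
\]
These amplitudes depend on $u$ and $I$, but not on $t$. By Step 1 and \eqref{eq:sublevel},
\[
\|a_1\|_2^2\lesssim\eta^{-2}r^{-1}r^2=T^{-1/8}.
\]
Consequently
\begin{equation}\label{eq:a1}
\sup_{t\in I}|\la u(t),V_{a_1}(t)\ra|\lesssim T^{-1/16}.
\end{equation}

As for $a_2$, we have $|\partial^\alpha a_2|\lesssim r^{-|\alpha|}\leq t^{|\alpha|/2}$ for $t\in I$, so Lemma \ref{lem:phase} applies. If $y\in\Omega_t$, then either $y/t\in Z$ or $|y/t|>\Lambda$. In both cases $|y/t-\nabla\omega|\geq r$ on $\supp a_2$. Since $\sqrt t\,r\geq T^{1/4}$, we get
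\begin{equation}\label{eq:a2}
|V_{a_2}(t)|\lesssim T^{-2}\quad\text{on }\Omega_t,\qquad|V_{a_2}(t)|\lesssim T^{-1}\quad\text{on }\R^2 .
\end{equation}

\smallskip
{\em Step 3: the nonlinearity is small outside $\Omega_t$.} Let $\kappa=\min\{1,p-3\}>0$, $m=p-1-\kappa\geq2$ and $q=\frac{2m}{2-\kappa}$. By H\"older's inequality and \eqref{eq:sob},
\[
\int_{\R^2\setminus\Omega_t}|u|^{p-1}\leq\sum_{Q\text{ not heavy}}\|u\|_{L^2(Q)}^\kappa\|u\|_{L^q(Q)}^m\leq\eta^{\kappa/2}\Big(\sum_Q\|u\|_{L^q(Q)}^2\Big)^{m/2}\lesssim\eta^{\kappa/2}.
\]
Combining this with $\|u\|_{p-1}\lesssim1$, \eqref{eq:pairing} and \eqref{eq:a2}, we obtain
\[
\osc_I\la u,V_{a_2}\ra\lesssim T\big(T^{-2}+T^{-1}\eta^{\kappa/2}\big)\lesssim T^{-\kappa/32}.
\]
Together with \eqref{eq:a1}, this concludes the proof.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $p>2+\frac2d$ and let $v$ be a packet on $\G_\e$.
\begin{itemize}
\item[(i)] Under the assumptions of Proposition \ref{prop:key}, and for constants $C,\gamma$ with the same dependence,
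\[
\osc_I\|u-v\|_2^2+\osc_IE_\e(u-v)\leq CT^{-\gamma}.
\]
\item[(ii)] Let $\e>0$ and $\eta\in(0,\delta_0/4)$. There is $T$, depending only on $\eta$, $\G$, $p$ and the bounds of $v$, with the following property. If a solution satisfies $\|u(t_0)-v(t_0)\|_{H^1}\leq\eta$ at some $t_0\geq T$, then it is defined on $[T,\infty)$ and $\|u(t)-v(t)\|_{H^1}\leq3\eta$ for every $t\geq T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\begin{align*}
\|u-v\|_2^2&=\|u\|_2^2+\|v\|_2^2-2\operatorname{Re}\la u,v\ra,\\
E_\e(u-v)&=E_\e(u)+\tfrac12\|v'\|_2^2-\operatorname{Re}\la u,H_\e v\ra+O(\|v\|_p).
\end{align*}
In each line the first two terms on the right are constant in time. Since $H_\e v$ is a packet too, Proposition \ref{prop:key} and \eqref{eq:decay} control the other terms.

(ii) Let $w=u-v$, and let $I\subset[T,\infty)$ be the largest interval containing $t_0$ on which $u$ is defined and $\|w\|_{H^1}\leq\delta_0$. Apply (i) with $M=\|v(0)\|_{H^1}+\delta_0$ and choose $T$ so that $CT^{-\gamma}\leq\eta^2$. By \eqref{eq:coercive},
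\[
\tfrac14\|w(t)\|_{H^1}^2\leq S_\e(w(t))\leq S_\e(w(t_0))+\eta^2\leq2\eta^2\qquad\forall t\in I .
\]
Thus $\|w\|_{H^1}\leq3\eta<\delta_0$ on $I$. Since bounded solutions can be continued, $I=[T,\infty)$.
\end{proof}

\begin{remark}\label{rem:allp}
In this section the restriction $p\leq2^*$ is used only to bound $L^p$ and $L^{p-1}$ norms by the $H^1$ norm. For $\e=1$ it can therefore be dropped.
\end{remark}

\section{Convergence for all times: \\ proof of Theorems \ref{thm:global} and \ref{thm:soliton} and Corollary \ref{cor:time}}\label{sec:global}

Throughout this section $f(t)=e^{itH_0}u(t)$ is called the \emph{profile} of a solution $u$ in $\R^d$ defined on $[0,\infty)$. By Theorem \ref{thm:local} and Lemma \ref{lem:J}(iii), if $u_\e(0)$ approximates $u(0)$ then
\begin{equation}\label{eq:finite}
\lim_{\e\to0}\sup_{0\leq t\leq T}\|e^{itH_\e}u_\e(t)-J_\e f(t)\|_{H^1}=0\qquad\forall T>0 .
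\end{equation}
We begin with the consequences of condition (b).

\begin{lemma}\label{lem:compact}
If $u$ satisfies {\rm(b)}, then $\{f(t):t\geq0\}$ is precompact in $H^1(\R^d)$ and
\begin{equation}\label{eq:slow}
\lim_{\nu\to1}\ \sup_{t\geq0}\|f(\nu t)-f(t)\|_2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u^n$ be solutions in $\R^d$, defined on $[0,\infty)$ and with profiles $f^n$, such that $u^n(0)\to u(0)$ in $H^1$. We claim that
\begin{equation}\label{eq:stable}
\sup_{t\geq0}\|f^n(t)-f(t)\|_{H^1}\to0 .
\end{equation}
Take any $t_n\geq0$, and let $u^n_\e$ be the solution on $\G_\e$ with datum $J_\e u^n(0)$. For fixed $n$, \eqref{eq:finite} and Lemma \ref{lem:J}(i) give
\[
\lim_{\e\to0}\|e^{it_nH_\e}u^n_\e(t_n)-J_\e f(t_n)\|_{H^1}=\|f^n(t_n)-f(t_n)\|_{H^1}.
\]
Choose $\e_n$ strictly decreasing to $0$ so that, at $\e=\e_n$, the two norms differ by at most $1/n$. The family of data equal to $J_{\e_n}u^n(0)$ for $\e=\e_n$, and to $J_\e u(0)$ otherwise, approximates $u(0)$. By (b), $\|f^n(t_n)-f(t_n)\|_{H^1}\to0$, which proves \eqref{eq:stable}.

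We apply \eqref{eq:stable} to the solutions obtained from $u$ by translations, Galilean boosts and scalings:
\[
u(t,x+h),\qquad e^{i(h\cdot x-t\omega_0(h))}u(t,x-2tAh),\qquad\nu^{\frac1{p-2}}u(\nu t,\sqrt\nu\,x).
\]
Their profiles are $f(t,x+h)$, $e^{ih\cdot x}f(t,x)$ and $\nu^{1/(p-2)}f(\nu t,\sqrt\nu\,x)$. The mean of $|e^{ih\cdot z}-1|^2$ over $|h|\leq1/L$ is bounded below by a positive constant when $|z|\geq L$. Averaging in $h$, the first two families therefore give
\[
\lim_{L\to\infty}\ \sup_{t\geq0}\Big(\int_{|\xi|\geq L}(1+|\xi|^2)|\widehat f(t,\xi)|^2d\xi+\int_{|x|\geq L}|f(t,x)|^2dx\Big)=0 .
\]
As $\|f(t)\|_2$ is constant, $\{f(t)\}$ is bounded in $H^1$. It is precompact in $L^2$ by Rellich's theorem and the bound on the second integral, hence in $H^1$ by the bound on the first. Finally, dilations tend to the identity uniformly on precompact sets, so the third family gives \eqref{eq:slow}.
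\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
{\em Part 1: {\rm(a)} implies {\rm(b)} when $p>2+\frac2d$.} Let $\eta\in(0,\delta_0/4)$. Choose $g\in\DD$ and $T$ such that $\|f(t)-g\|_{H^1}\leq\eta/2$ for $t\geq T$. Enlarging $T$, we may assume that Lemma \ref{lem:trap}(ii) holds for the packets $v_\e$ in \eqref{eq:packet}, for all small $\e$. By \eqref{eq:finite},
\[
\lim_{\e\to0}\|u_\e(T)-v_\e(T)\|_{H^1}=\|f(T)-g\|_{H^1}\leq\frac\eta2 .
\]
Hence, for small $\e$, $u_\e$ is defined on $[0,\infty)$ and
\[
\|e^{itH_\e}u_\e(t)-J_\e f(t)\|_{H^1}\leq\|u_\e(t)-v_\e(t)\|_{H^1}+\|J_\e(g-f(t))\|_{H^1}\leq C\eta\qquad\forall t\geq T,
\]
with $C$ depending only on $\G$. Since $\eta$ is arbitrary, this and \eqref{eq:finite} prove \eqref{eq:uniform}.

\smallskip
{\em Part 2: {\rm(b)} implies {\rm(a)} when $p>2+\frac2d$.} By Lemma \ref{lem:compact}, $\{f(t)\}$ is precompact in $H^1$, so $u$ is bounded in $H^1$. Proposition \ref{prop:key} with $\e=0$ shows that $\la f(t),g\ra=\la u(t),e^{-itH_0}g\ra$ has a limit for every $g\in\DD$. Thus $f(t)$ has only one limit point as $t\to+\infty$, and it converges in $H^1$.

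\smallskip
{\em Part 3: the case $p<2+\frac2d$.} The zero solution satisfies (a). It satisfies (b) by \eqref{eq:coercive} and the conservation of $S_\e$.

Assume that $u\not\equiv0$ satisfies (a) or (b). In both cases $\{f(t)\}$ is precompact and \eqref{eq:slow} holds. We adapt the classical argument against long range scattering \cite{Ba}. After a linear change of variables, $H_0=-\Delta$. Writing $u(t,x)=t^{-d/2}e^{i|x|^2/4t}U(t,x/t)$, we have
\begin{equation}\label{eq:lens}
i\partial_tU=-t^{-2}\Delta U+\sigma t^{-d(p-2)/2}F(U).
\end{equation}
By the explicit formula for $e^{it\Delta}$, $U(t)$ is the image of $e^{i|x|^2/4t}f(t)$ under a fixed unitary operator on $L^2$ (a rescaled Fourier transform). By precompactness, $\|(e^{i|x|^2/4t}-1)f(t)\|_2\to0$. So there are $t_n\to+\infty$ and $U_\infty\neq0$ such that $U(t_n)\to U_\infty$ in $L^2$.

Choose $\varphi\in C_c^\infty(\R^d)$ with $\la F(U_\infty),\varphi\ra=2$. As $p<3$, $F$ is continuous from $L^2$ to $L^1_{\rm loc}$. By \eqref{eq:slow} there is $\nu>1$ such that $\operatorname{Re}\la F(U(t)),\varphi\ra\geq1$ on $[t_n,\nu t_n]$ for large $n$. Testing \eqref{eq:lens} with $\varphi$ and integrating, we find that $\int_{t_n}^{\nu t_n}t^{-d(p-2)/2}dt$ is bounded. This is false, because $d(p-2)/2<1$.
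\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
By Theorem \ref{thm:global}, $u_\e(t)=e^{-itH_\e}J_\e f(t)+o(1)$ in $H^1$, uniformly in $t\geq0$.

(i) Given $\eta>0$, take $g\in\DD$ with $\|g-u_+\|_{H^1}\leq\eta$. By \eqref{eq:sob} and \eqref{eq:decay}, there is $T$ such that $\|u_\e(t)\|_q+\|u(t)\|_q\lesssim\eta$ for $t\geq T$ and small $\e$. Moreover, $\|J_\e u(t)-u(t)\|_q\to0$ uniformly in $t$, by Lemma \ref{lem:J}(ii) and interpolation. On $[0,T]$ we use Theorem \ref{thm:local}.

(ii) This follows from Lemma \ref{lem:J}(iii), since $\{f(t)\}$ is precompact.

(iii) At $t=\tau\e^{-2}$ we have $u_\e-J_\e u=J_\e(e^{-it\omega_\e(D)}-e^{-it\omega_0(D)})u_+ +o(1)$ in $H^1$, and $t(\omega_\e-\omega_0)\to\tau\lambda_4$ pointwise. The limit follows from \eqref{eq:normJ} and dominated convergence. On the cubic grid $\cos\sqrt{\lambda(\theta)}=\frac1d\sum_j\cos\theta_j$ (see \eqref{eq:disp} below), whence
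\[
\lambda_4(\theta)=\frac1{12d^2}\Big(|\theta|^4-d\sum_{j=1}^d\theta_j^4\Big).
\]
For $d\geq2$ this polynomial is not constant, so $e^{-i\tau\lambda_4}\neq1$ almost everywhere.
\end{proof}

In the rest of the section $\sigma=-1$ and $p<2+\frac4d$. Interpolating between $L^2$ and $L^q$, with $q=2^*$ if $d\geq3$ and $q$ large if $d=2$, we deduce from \eqref{eq:sob} that $\|w\|_p^p\lesssim\|w\|_2^{p-s}\|w\|_{H^1}^s$ for some $s<2$. Thus upper bounds on mass and energy imply a bound in $H^1(\G_\e)$ which is uniform in $\e$. The next lemma extends the convergence of energy ground states of \cite{D} to almost minimizers on arbitrary periodic graphs.

\begin{lemma}\label{lem:var}
Let $\e\to0$ along a sequence, and let $w_\e\in H^1(\G_\e)$ satisfy $\|w_\e\|_2^2\to\mu$ and $\limsup E_\e(w_\e)\leq\EE(\mu)$. Then $\dist_{H^1}(w_\e,J_\e\MM_\mu)\to0$.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1$. Let $g_\e$ be the Fourier projection of $J_\e^*w_\e$ onto $\{|\xi|\leq\e^{-1/2}\}$, and let $r_\e=w_\e-J_\e g_\e$. By Lemma \ref{lem:J}, $g_\e$ is bounded in $H^1(\R^d)$ and $\|w_\e-g_\e\|_2+\|r_\e\|_2\lesssim\e^{1/2}$. By interpolation, $\|w_\e-g_\e\|_p\to0$.

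Since $J_\e^*r_\e$ and $g_\e$ have disjoint Fourier supports, $\la r_\e,H_\e J_\e g_\e\ra=0$. Moreover, $|\omega_\e-\omega_0|\lesssim\e|\xi|^2$ on the support of $\widehat g_\e$. Therefore
\[
E_\e(w_\e)=E_0(g_\e)+\tfrac12\|r_\e'\|_2^2+o(1),\qquad\|g_\e\|_2^2\to\mu .
\]
As $\liminf E_0(g_\e)\geq\EE(\mu)$, it follows that $\|r_\e\|_{H^1}\to0$ and $E_0(g_\e)\to\EE(\mu)$. Minimizing sequences in $\R^d$ are precompact in $H^1$ up to translations \cite{CL}, so $\dist_{H^1}(g_\e,\MM_\mu)\to0$ and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
Write $u_0=u$ and $z_\e(t)=u_\e(t)-e^{-itH_\e}J_\e u_+$ for $\e\geq0$. The solutions $u_\e$ are global and bounded in $H^1$, uniformly for small $\e$.

Let $\eta>0$. Replacing $u_+$ by a sufficiently close $g\in\DD$ changes the mass and the energy of $z_\e(t)$ by at most $\eta/8$, for all $t$ and all small $\e$. Applying Lemma \ref{lem:trap}(i) to the packets \eqref{eq:packet}, we find $T$ and $\e_0$ such that
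\begin{equation}\label{eq:osc}
\osc_{[T,\infty)}\|z_\e\|_2^2+\osc_{[T,\infty)}E_\e(z_\e)\leq\eta\qquad\forall\e\in[0,\e_0].
\end{equation}
By \eqref{eq:resolution} and \eqref{eq:osc} with $\e=0$, the mass and the energy of $z_0(T)$ are within $\eta$ of $\mu$ and $\EE(\mu)$. By Theorem \ref{thm:local} and Lemma \ref{lem:J}(iii), $z_\e(T)$ approximates $z_0(T)$. Using \eqref{eq:osc} again, we get for small $\e$
\[
\big|\|z_\e(t)\|_2^2-\mu\big|\leq3\eta,\qquad|E_\e(z_\e(t))-\EE(\mu)|\leq3\eta\qquad\forall t\geq T .
\]
Since $\eta$ is arbitrary, Lemma \ref{lem:var} applies to $z_{\e_n}(t_n)$ for all sequences $\e_n\to0$ and $t_n\to+\infty$.
\end{proof}

\begin{remark}\label{rem:exist}
For $p$ as in Theorem \ref{thm:soliton}, every $\mu>0$ and every even $u_+\in H^1(\R^d)$ occur in \eqref{eq:resolution}. Let $u^n$ be the solution in $\R^d$ with $u^n(n)=\phi_\mu+e^{-inH_0}u_+$, and let $z^n(t)=u^n(t)-e^{-itH_0}u_+$. The $u^n$ are uniformly bounded in $H^1$. By the proof of \eqref{eq:osc}, the mass and the energy of $z^n(t)$ tend to $\mu$ and $\EE(\mu)$ as $\min\{t,n\}\to\infty$, so $z^n(t)$ approaches $\MM_\mu$ by \cite{CL}. Being even, it can be close to $e^{i\vartheta}\phi_\mu(\cdot-y)$ only if $y$ is small. Hence it approaches the compact set $\{e^{i\vartheta}\phi_\mu\}$. A weak limit of $u^n$, extracted as in Section \ref{sec:local}, is a solution, and it satisfies \eqref{eq:resolution} by lower semicontinuity.
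\end{remark}

\section{Scattering on a fixed grid: proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

Here $\G$ is the cubic grid and $\e=1$. By Remark \ref{rem:allp}, the results of Section \ref{sec:apriori} hold for every $p>2+\frac2d$. We now need packets in all spectral bands.

\begin{lemma}\label{lem:dense}
The values at $t=0$ of the packets lying in $L^2_c$ are dense in $H^1\cap L^2_c$.
\end{lemma}

\begin{proof}
By Floquet--Bloch theory \cite[Chapter 4]{BK}, $H$ is the direct integral over $\theta\in\R^d/2\pi\Z^d$ of operators $H(\theta)$ with compact resolvent, acting on functions such that $\psi(x+n)=e^{i\theta\cdot n}\psi(x)$. If $H(\theta)\psi=k^2\psi$ with $k\notin\pi\Z$, then
\[
\psi(n+se_j)=\psi(0)\,e^{i\theta\cdot n}\,\frac{\sin k(1-s)+e^{i\theta_j}\sin ks}{\sin k},\qquad0\leq s\leq1,
\]
and the Kirchhoff condition reads
\begin{equation}\label{eq:disp}
\cos k=c(\theta):=\frac1d\sum_{j=1}^d\cos\theta_j .
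\end{equation}
The set $\Theta=\{|c|<1\}$ is the torus minus two points, hence it is connected. For $\theta\in\Theta$ and $m\geq0$, \eqref{eq:disp} has exactly one root $k_m(\theta)\in(m\pi,(m+1)\pi)$. The corresponding eigenfunction $\psi_m(\theta,\cdot)$, normalized by $\psi_m(\theta,0)=1$, is analytic in $\theta$. All other eigenvalues of $H(\theta)$ have the form $n^2\pi^2$, $n\geq1$.

We have $k_m^2=\Phi_m(c)$, with $\Phi_m$ analytic and $\Phi_m'\neq0$ on $(-1,1)$. The point $(\pi,0,\dots,0)\in\Theta$ is a nondegenerate critical point of $c$, hence of $k_m^2$. By analyticity, $\det D^2(k_m^2)\neq0$ on an open set of full measure. Each point of this set is the centre of a ball on which $\omega=k_m^2$ and $B=e^{-i\theta\cdot y}\psi_m$ form a regular band. The resulting packets belong to $L^2_c$.

Suppose that $u\in H^1\cap L^2_c$ is orthogonal in $H^1$ to all these $V_a(0)$. Since $(1+H)V_a=V_{(1+\omega)a}$, it is also orthogonal to them in $L^2$. For a.e. $\theta$, its Floquet transform is then orthogonal to every $\psi_m(\theta,\cdot)$, so it lies in the sum of the eigenspaces of the eigenvalues $n^2\pi^2$. Thus $u\perp L_c^2$, and $u=0$.
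\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
(i) By Proposition \ref{prop:key}, $\la e^{itH}P_cu(t),v(0)\ra=\la u(t),v(t)\ra$ converges for every packet $v$ in $L^2_c$. Since $u$ is bounded in $H^1$, Lemma \ref{lem:dense} gives the weak limit $u_+\in H^1\cap L^2_c$. Expanding the squares,
\[
\|w(t)\|_2^2=\|u(t)\|_2^2-\|u_+\|_2^2+o(1),\qquad\|w'(t)\|_2^2=\|u'(t)\|_2^2-\|u_+'\|_2^2+o(1).
\]
Moreover, $\|e^{-itH}u_+\|_p\to0$ by \eqref{eq:decay} and Lemma \ref{lem:dense}. The conservation laws now give both limits.

(ii) Take $\eta_j\downarrow0$ with $\eta_1<\delta_0/4$, and packets $v_j$ with $\|v_j(0)-u_+\|_{H^1}\leq\eta_j$. Let $T_j$ be the times given by Lemma \ref{lem:trap}(ii), which we may take increasing. For $n\geq T_1$, let $u^n$ be the solution with $u^n(n)=e^{-inH}u_+$. By that lemma, $u^n$ is defined on $[T_1,\infty)$ and
\begin{equation}\label{eq:final}
\|u^n(t)-e^{-itH}u_+\|_{H^1}\leq4\eta_j\qquad\text{whenever }n,t\geq T_j .
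\end{equation}
In particular $u^n$ is bounded in $H^1$ and $\partial_tu^n$ in $H^{-1}$. Along a subsequence, $u^n(t)$ converges to some $u(t)$ weakly in $H^1(\G)$, hence locally uniformly, for every $t\geq T_1$. The limit is an $L^\infty_tH^1$ solution of \eqref{eq:nls}. Since $H^1(\G)\subset L^\infty$, Gronwall's lemma in $L^2$ shows that it coincides with the continuous solution with the same value at $T_1$. By lower semicontinuity, $u$ satisfies the bound in \eqref{eq:final} for every $j$ and every $t\geq T_j$, which proves (ii).
\end{proof}

\end{document}
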